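\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\ical}{\mathcal I}
\newcommand{\ocal}{\mathcal O}
\newcommand{\bcal}{\mathcal B}
\newcommand{\ecal}{\mathcal E}
\newcommand{\pcal}{\mathcal P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{maintheo}{Theorem}
\newtheorem{maincor}[maintheo]{Corollary}
\newtheorem{lem}{Lemma}[section]

\title[Random zeros conditioned on a subscheme]
{Random zeros conditioned on a subscheme: complete scaling asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $k$ Gaussian holomorphic sections of $L^N$ conditioned to vanish
on an arbitrary subscheme $V$, possibly singular and non-reduced. At every
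point of $V$ and for every $k$, the rescaled expected zero current has a
complete asymptotic expansion in rational powers of $N$ and powers of
$\log N$. For $k\le\codim V$, its limit is the Bargmann--Fock current
conditioned on the tangent cone of $V$. For larger $k$ there can be an
additional positive term. When $V$ is a point, the remainder
$O(N^{-1/2+\varepsilon})$ of Shiffman, Zelditch and Zhong becomes an explicit
curvature term of order $N^{-1}$. The proofs rest on a complete expansion of
the conditional Szeg\H{o} kernel of any coherent ideal sheaf.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the zeros of random holomorphic sections that are
conditioned to vanish on a prescribed subspace. Let $(L,h)\to M$ be a positive
Hermitian line bundle over a compact connected complex manifold of dimension
$m$. Let $V\subsetneq M$ be any closed complex subspace, with ideal sheaf
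$\ical$. For $1\le k\le m$, the conditional expected zero distribution is
defined by
\[
\big(K^N_k(z|V),\phi\big)=\E_N\Big[(Z_{s_1,\dots,s_k},\phi)\,\Big|\,
s_1|_V=\dots=s_k|_V=0\Big],\qquad\phi\in\mathcal D^{m-k,m-k}(M).
\]
The $s_j$ are independent standard Gaussian elements of $H^0(M,L^N)$ with its
$L^2$ inner product, so after conditioning they are standard Gaussian in the
subspace $H^V_N=H^0(M,L^N\otimes\ical)$. The current $Z_{s_1,\dots,s_k}$
integrates over the codimension $k$ components of the common zero set, with
multiplicities. For $k\le\codim V$ and $N$ large, these are almost surely all
of the components.

Shiffman, Zelditch and Zhong \cite[Theorems 2 and 5.1]{SZZ} treated a reduced
point $V=\{p\}$. They found the limit of $K^N_k$ at the scale $N^{-1/2}$, with
remainder $O(N^{-1/2+\varepsilon})$. Feng \cite{Fe} considered conditioning
involving critical points on Riemann surfaces, and Guo \cite{Gu} studied
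central limit theorems under conditioning at a finite set. Sun \cite{Su} found
the scaling limit for $k=1$ and smooth $V$, and pointed to singular $V$ as the
more interesting case. The sharpest kernel asymptotics that we know are those
of Finski \cite{Fi1,Fi2}, for powers of the ideal of a submanifold. We remove
all hypotheses on $V$, allow every $k$, and obtain all terms of the expansion.

To state the results, we fix $p\in V$ and holomorphic coordinates $z$ centered
at $p$, in which the K\"ahler form $\omega_h=\frac i2\Theta_h$ equals
$\frac i2\sum dz_j\wedge d\bar z_j$ at $p$. We write $u=\tau_N(z)=\sqrt N\,z$
and $dd^c=\frac i{2\pi}\partial\dbar$. The initial (lowest order) forms of the
elements of $\ical_p$ generate a homogeneous ideal $I\subset\C[u]$, which
defines the tangent cone $C\subset\C^m$ of $V$. Let $\{f_\nu\}$ be a basis of
$I$ consisting of homogeneous polynomials, orthonormal for
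$d\mu=\pi^{-m}e^{-|u|^2}du$, and put
\[
b_0(u,v)=\sum f_\nu(u)\overline{f_\nu(v)},\qquad\psi_\infty(u)=\log b_0(u,u).
\]
Thus $b_0$ is the covariance of the Bargmann--Fock ensemble conditioned to
vanish on $C$. In analogy with Lemma \ref{expected} below, we define the
conditional zero distribution of this ensemble by
\begin{equation}\label{model}
K^\infty_k(u|C)=(dd^c\psi_\infty)^k_{ac}+\sum_W e_W(I)\,[W].
\end{equation}
The subscript $ac$ means that a smooth form on the complement of the base
locus is extended by zero. The sum runs over the irreducible components $W$ of
$C$ of codimension $k$, and $e_W$ is the Samuel multiplicity along $W$. Our
main result is the following.

\begin{maintheo}\label{main}
For arbitrary $V$, $p\in V$ and $1\le k\le m$, there are an integer $q\ge1$ and
currents $T$, $T_{n,l}$ on $\C^m$ such that, for every test form $\phi$ on
$\C^m$,
\begin{equation}\label{expansion}
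\big(K^N_k(z|V),\tau_N^*\phi\big)\sim(T,\phi)+\sum_{n\ge1}\sum_{l=0}^m
N^{-n/q}(\log N)^l\,(T_{n,l},\phi).
\end{equation}
That is, for each $A>0$ the terms with $n/q\le A$ give the left side up to
$O(N^{-A})$. Moreover:
\begin{enumerate}
\item[(i)] If $k\le\codim_pV$, then $T=K^\infty_k(u|C)$.
\item[(ii)] In general $T=K^\infty_k(u|C)+T^{\rm exc}$, where $T^{\rm exc}$ is
a closed positive current supported on the union $C'$ of the components of $C$
of codimension less than $k$.
\item[(iii)] As a current on $T_pM$, the limit $T$ depends only on $k$, the
germ $(V,p)$ and the Hermitian form $\omega_h(p)$.
\end{enumerate}
\end{maintheo}

The examples in \S\ref{examples} show that these features are all needed. The
error can have exact order $N^{-1/a}$ for any integer $a\ge3$, logarithms do
occur, and for $k>\codim_pV$ the tangent cone need not determine $T$.

The expansion is simpler when $V$ is a cone in the chosen coordinates, as can
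be arranged at a smooth point. We call $z$ \emph{K-coordinates} if, for some
local frame $e_L$, the potential $\varphi=-\log\|e_L\|_h^2$ satisfies
\[
\varphi=|z|^2+\varphi_4(z)+O(|z|^5),\qquad
\varphi_4(z)=-\tfrac14\sum R_{a\bar bc\bar d}(p)\,z_a\bar z_bz_c\bar z_d,
\]
where $R$ is the curvature tensor of $\omega_h$. Such coordinates always exist
(see \cite{LS}). We write $\exp_d(x)=\sum_{n\ge\max(d,0)}x^n/n!$.

\begin{maintheo}\label{cone}
Suppose that $\ical_p$ is generated by homogeneous polynomials in $z$. Then
$T=K_k^\infty(u|C)$ for all $k$, and \eqref{expansion} contains only integer
powers of $N^{-1/2}$, without logarithms. If $z$ are K-coordinates, the
$N^{-1/2}$ term vanishes. If in addition $\ical_p=\mathfrak m_p^d$, then
$\psi_\infty=\log\exp_d(|u|^2)$ and
\begin{multline*}
\big(K^N_k(z|V),\tau_N^*\phi\big)=\big(K_k^\infty(u|C),\phi\big)\\
+\frac kN\int_{\C^m\smallsetminus\{0\}}\varphi_4(u)\,
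\frac{\exp_{d-2}(|u|^2)}{\exp_d(|u|^2)}\,
(dd^c\psi_\infty)^{k-1}\wedge dd^c\phi+O(N^{-3/2}).
\end{multline*}
The $N^{-1}$ term is a nonzero current whenever the Ricci curvature at $p$ is
nonzero.
\end{maintheo}

The case $d=1$ is that of \cite{SZZ}. The remainder there is thus
$O(N^{-1/2})$ in any coordinates as above and $O(N^{-1})$ in K-coordinates,
and the latter is sharp.

Both theorems come from the asymptotics of the scaled conditional Szeg\H{o}
kernel $B_N(u,v)$, the covariance of $H_N^V$ in the coordinates $u$ (see
\S\ref{geometry}).

\begin{maintheo}\label{kernel}
For arbitrary $V$ and $p\in V$ there are entire functions $b_j$ of
$(u,\bar v)$, with $b_0$ as above, such that for every $J$
\[
B_N(u,v)=\sum_{j<J}N^{-j/2}\,b_j(u,v)+O(N^{-J/2}),
\]
uniformly on compact sets, together with all derivatives.
\end{maintheo}

Throughout, $V$ and $p$ are fixed. We do not claim the uniformity in $p$, or
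the far off-diagonal decay, that \cite{Fi1,Fi2} provide in the smooth case.

\subsection{Short distance behavior}
Suppose that $p$ is an isolated point of $V$ and $k=m$. Then $K^N_m(z|V)$ has
an atom of mass $e(\ical_p)$ at $p$ (Lemma \ref{expected}), whereas the atom of
\eqref{model} has mass $e(I)$. Theorem \ref{main}(i) accounts for the
difference.

\begin{maincor}\label{absorb}
If $p$ is an isolated point of $V$, then
\[
\lim_{\varepsilon\to0}\lim_{N\to\infty}
K_m^N\big(\{0<|z|<\varepsilon/\sqrt N\}\,\big|\,V\big)=e(I)-e(\ical_p).
\]
\end{maincor}

The right side is zero for a reduced point, but it can be positive
(\S\ref{jump}). In that case the conditioning draws additional zeros to within
distance $o(N^{-1/2})$ of $p$.

\subsection{Method}
We use Grauert--Hironaka division \cite{Gr} to map $I$ onto the rescaled ideal
of $V$. This gives a formal series for $B_N$, which we justify with peak
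sections \cite{Ti} and an approximate reproducing property. The last step
follows the approach of \cite{BBS,HKSX} to the unconditioned kernel. We then
write the zero current as a fiber integral on a blow-up of the deformation of
$V$ to its tangent cone, and apply a theorem of Barlet \cite{Ba}. A blow-up of
the conditioning point was already used in \cite{SZZ}.

\section{Background}

We put $t=N^{-1/2}$ and always take $N$ large. The letters $A,c$ denote
positive constants independent of $N$.

\subsection{Complex geometry}\label{geometry}
The inner product on $H^0(M,L^N)$ is defined by $h^N$ and
$\Omega_M=\omega_h^m/m!$. Choose the frame $e_L$ so that
$\varphi=|z|^2+O(|z|^3)$. Let $M_0=\{|z|<\delta\}$, where $\delta$ is so small
that $|\varphi-|z|^2|\le|z|^2/8$ on $M_0$ and all of the finitely many germs
chosen below are defined near $\overline M_0$. To a section $s$ we attach the
holomorphic function $\wh s$ on $\{|u|<\delta/t\}$ given by
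\[
s=(N/\pi)^{m/2}\,\wh s(\sqrt Nz)\,e_L^N .
\]
For an orthonormal basis $\{S_\nu\}$ of $H_N^V$ we set
\[
B_N(u,v)=\sum\wh S_\nu(u)\overline{\wh S_\nu(v)},\qquad\psi_N(u)=\log B_N(u,u).
\]
The squared $L^2$ norm of $s$ over $M_0$ equals
\[
\|\wh s\|^2_{(N)}:=\int_{|u|<\delta/t}|\wh s|^2\,w^t\,d\mu,\qquad
w^t(u)=e^{|u|^2-t^{-2}\varphi(tu)}\det\big(\varphi_{a\bar b}(tu)\big).
\]
On this ball $ce^{-|u|^2/8}\le w^t\le Ae^{|u|^2/8}$, and the $j$-th
$t$-derivative of the exponent is $O(|u|^{j+2})$. Taylor's formula therefore
gives real polynomials $w_j(u,\bar u)$, with $w_0=1$, such that
\begin{equation}\label{weight}
w^t=\sum_{j<J}t^jw_j+O\big(t^J(1+|u|)^{3J}e^{|u|^2/8}\big).
\end{equation}

\subsection{Probability}
We write $\wh K^N_k=\tau_{N*}K^N_k(z|V)$, and $X_t=\tau_N(X\cap M_0)$ for a
subspace $X\subset M$.

\begin{lem}\label{expected}
We have $\wh K^N_k=(dd^c\psi_N)^k_{ac}+\sum_We_W(\ical)\,[W_t]$, where $W$
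runs over the irreducible components of $V$ of codimension $k$.
\end{lem}

\begin{proof}
For large $N$ the sheaf $L^N\otimes\ical$ is globally generated. Take a smooth
projective modification of $M$, biholomorphic over $M\smallsetminus V$, on
which $\ical$ becomes $\ocal(-D)$. There $H^V_N$ defines a base point free
linear system. By Bertini's theorem, $k$ random members almost surely meet in
codimension $k$, with no component inside $D$. By \cite[Prop.~2.2]{SZ}, the
expected intersection current of a base point free Gaussian system is the
$k$-th power of the pulled back Fubini--Study form. Its direct image is the
first term.

The remaining codimension $k$ components of the zero set lie in $V$, so almost
surely they are exactly the $W$. The multiplicity along $W$ of $k$ generic
combinations of generators of $\ical$ is $e_W(\ical)$ \cite[\S4.3]{Fu}.
\end{proof}

\subsection{Two results on currents}
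We shall use the following known theorems.

\smallskip\noindent
\emph{King's formula} (see \cite[\S1]{AW}). Let $\psi$ be plurisubharmonic on
an open subset of $\C^m$ and smooth off the zero set $Z$ of an ideal sheaf
$\mathcal J$. Suppose that locally $\psi=\log\sum|h_i|^2+O(1)$, where the
$h_i$ generate $\mathcal J$. If $\codim Z\ge k$, then
\begin{equation}\label{king}
dd^c\big(\psi\,(dd^c\psi)^{k-1}\big)=(dd^c\psi)_{ac}^k+\sum_We_W(\mathcal J)[W],
\end{equation}
where $W$ runs over the components of $Z$ of codimension $k$.

\smallskip\noindent
\emph{Barlet's theorem} \cite{Ba}. Let $Y$ be a reduced complex space of pure
dimension $n+1$. Let $t:Y\to\C$ be holomorphic and nonconstant on each
irreducible component, with fibers $Y_t$ counted with multiplicity. For each
compact subset of $Y$ there is an integer $q$ such that every smooth
$(n,n)$-form $\eta$ supported in that subset satisfies
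\begin{equation}\label{barlet}
\int_{Y_t}\eta\sim\int_{Y_0}\eta+\sum_{a\ge1}\sum_{l=0}^nc_{a,l}(\eta)\,
t^{a/q}(\log t)^l\qquad(t\to0^+).
\end{equation}
The value of the constant term expresses the continuity of fiber integrals
\cite{St}. In particular, the fibers have locally bounded volume.

\section{Division by the conditioning ideal}

\subsection{Division with a parameter}
Let $g_1,\dots,g_r$ be a homogeneous Gr\"obner basis of $I$ for the
lexicographic order, with leading terms $u^{\alpha_i}$ and degrees $d_i$.
Choose $F_i\in\ical_p$ with initial form $g_i$, and put
\[
g_i^t(u)=t^{-d_i}F_i(tu),\qquad g_i^0=g_i .
\]
This is holomorphic in $(u,t)$ for $|tu|<\delta$. For complex $t\neq0$ let
$\ical^t$ be the ideal of germs $F(tu)$ with $F\in\ical_p$, and let
$\ical^0=I\ocal_{\C^m,0}$.

Given $\rho\in(0,\infty)^m$ and $R>0$, let $\bcal_R$ be the Banach algebra of
power series with
\[
\|f\|_R=\sum|f_\alpha|(R\rho)^\alpha<\infty.
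\]
We fix $\rho$ so that $\|g_i-u^{\alpha_i}\|_1\le\frac14\rho^{\alpha_i}$ for all
$i$. For instance, $\rho_j=\lambda^{n^{m-j}}$ works for $n>\max d_i$ and large
$\lambda$. Since $g_i^t(Ru)=R^{d_i}g_i^{tR}(u)$, there is an $\varepsilon>0$
such that
\begin{equation}\label{dominant}
\|g_i^t-u^{\alpha_i}\|_R\le\tfrac12(R\rho)^{\alpha_i}\qquad
\text{for all $R>0$ and $|t|<\varepsilon/R$.}
\end{equation}
Write $f=\sum_{i\ge1}u^{\alpha_i}D_if+D_0f$ by assigning each monomial of $f$
to the first $u^{\alpha_i}$ that divides it, and to $D_0f$ if there is none.
By \eqref{dominant}, the operator
\[
E^t=\sum_{i\ge1}g_i^tD_i+D_0
\]
satisfies $\|E^t-1\|\le\frac12$ on $\bcal_R$. Hence
\[
\sigma_i^t=D_i(E^t)^{-1},\qquad U^t=E^t(E^0)^{-1},\qquad(U^t)^{-1}
\]
are bounded operators on $\bcal_R$, holomorphic in $|t|<\varepsilon/R$. As
operators on power series they do not depend on $R$.

\begin{lem}\label{division}
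If $f\in\bcal_R\cap\ical^t$ and $|t|<\varepsilon/R$, then
$f=\sum g_i^t\,\sigma_i^tf$, and all homogeneous components of $(U^t)^{-1}f$
lie in $I$. If $y\in\bcal_R\cap\ical^0$, then $U^ty=\sum g_i^t\,\sigma_i^0y$.
\end{lem}

\begin{proof}
The remainder $f-\sum g_i^t\sigma_i^tf=D_0(E^t)^{-1}f$ belongs to $\ical^t$. If
it were nonzero, its initial form would be a nonzero element of $I$ having no
monomial divisible by any $u^{\alpha_i}$. This is impossible for a Gr\"obner
basis, so the remainder vanishes. It follows that
$(U^t)^{-1}f=E^0(E^t)^{-1}f=\sum g_i\sigma_i^tf$. The formula for $U^ty$
follows in the same way from $D_0(E^0)^{-1}y=0$.
\end{proof}

In particular the $F_i$ generate $\ical_p$, and we may assume that they
generate $\ical$ on $M_0$. Write
\[
U^t=\sum t^jU_j,\qquad(U^t)^{-1}=\sum t^jU_j',\qquad U_0=U_0'=1.
\]
The coefficient of $t^j$ in $E^t$ raises degrees by exactly $j$. So do $U_j$
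and $U'_j$, while $\sigma_i^0$ lowers degrees by $d_i$.

\subsection{An algebra of operators}
Let $\pcal_d$ be the space of homogeneous polynomials of degree $d$, and let
$f_d$ denote the $\pcal_d$-component of $f$. For polynomials,
$\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\mu)$. Since
$\|u^\alpha\|^2=\alpha!$ lies between $m^{-d}d!$ and $d!$ for $|\alpha|=d$, we
have
\begin{equation}\label{norms}
A^{-d-1}\sqrt{d!}\,\|f\|_1\le\|f\|\le A^{d+1}\sqrt{d!}\,\|f\|_1
\qquad(f\in\pcal_d).
\end{equation}

Call a linear operator $\Gamma$ on $\C[u]$ \emph{tame} if, for some $n$ and
$A$ and all $d$, it maps $\pcal_d$ into $\bigoplus_{|d'-d|\le n}\pcal_{d'}$
with norm at most $A^{d+1}$. Sums, products and adjoints of tame operators are
tame. Multiplication by $u_j$ and its adjoint $\partial/\partial u_j$ are tame.
So is the orthogonal projection $P$ onto $I$, because $I$ is homogeneous. By
\eqref{norms}, the operators $U_j$, $U_j'$, $\sigma_i^0$ are tame, and each
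tame operator is bounded from $\bcal_{AR}$ to $\bcal_R$ for some $A$.

Let $\ecal$ be the space of power series $y$ with
$\|y_d\|\le A^{d+1}/\sqrt{d!}$ for some $A$. A family in $\ecal$ is
\emph{bounded} if one $A$ serves for all of it. Its members then satisfy
$|y(u)|\le A'e^{A'|u|}$ with a common $A'$. Tame operators preserve bounded
families. The functions $e_v(u)=e^{u\cdot\bar v}$, with $v$ in a compact set,
form a bounded family.

By \eqref{norms}, for $y$ in a bounded family and $R$ large enough,
\begin{equation}\label{pairing}
|\la f_d,y_d\ra|\le A\,2^{-d}\,\|f\|_R .
\end{equation}
So $\la f,y\ra:=\sum_d\la f_d,y_d\ra$ is continuous in $f\in\bcal_R$. For
large $R$, the identities $\la f,e_v\ra=f(v)$ and
$\la\Gamma f,y\ra=\la f,\Gamma^*y\ra$ extend from polynomials to
$f\in\bcal_R$.

\section{Proof of Theorem \ref{kernel}: The conditional Szeg\H{o} kernel}

All estimates in this section are uniform for $y$ in a bounded family of
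$\ecal$, for $v$ in a compact set, and for sections with $\|s\|\le1$. By the
mean value inequality, $\|\wh s\|_R=O(1)$ for each fixed $R$.

If $w_j=\sum c_{\alpha\beta}u^\alpha\bar u^\beta$, we let
$G_j=\sum\bar c_{\alpha\beta}\,\partial^\alpha\circ u^\beta$. This is the
Toeplitz operator with symbol $w_j$. It is tame, and $G_0=1$.

\begin{lem}\label{inner}
We have $\la\wh s,y\ra_{(N)}=\sum_{j<J}t^j\la\wh s,G_jy\ra+O(t^J)$.
\end{lem}

\begin{proof}
By Cauchy--Schwarz, the remainder in \eqref{weight} contributes at most
\[
At^J\|\wh s\|_{(N)}\Big(\int|y|^2(1+|u|)^{6J}e^{3|u|^2/8}d\mu\Big)^{1/2}
=O(t^J).
\]
For the other terms, put $f=u^\alpha\wh s$ and $y'=u^\beta y$. Polar
coordinates give
\[
\int_{|u|<\delta/t}f\,\overline{y'}\,d\mu=\sum_d\gamma_d\la f_d,y'_d\ra,\qquad
1-\gamma_d=\int_{\delta^2/t^2}^\infty\frac{x^{d+m-1}e^{-x}}{(d+m-1)!}\,dx .
\]
Markov's inequality yields $1-\gamma_d\le(t/\delta)^{2J}(d+m+J)^J$. By
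\eqref{pairing}, the integral is therefore
$\la f,y'\ra+O(t^{2J})=\la\wh s,\partial^\alpha u^\beta y\ra+O(t^{2J})$.
\end{proof}

\begin{lem}\label{peak}
If $y\in\ecal$ and $Py=y$, there is a section $s_y\in H_N^V$ with
\[
\Big\|\wh s_y-\sum_{j<J}t^jU_jy\Big\|_{(N)}=O(t^J),\qquad
\|s_y\|_{L^2(M\smallsetminus M_0)}=O(e^{-cN}).
\]
\end{lem}

\begin{proof}
The function $U^ty=\sum g_i^t\sigma_i^0y$ is defined on the whole ball
$|u|<\delta/t$, and $\sigma_i^0y\in\ecal$. Taylor's formula for the $F_i$ shows
that it equals $\sum_{j<J}t^jU_jy+O(t^Je^{A|u|})$ there. Hence it suffices to
approximate $U^ty$.

Fix $N_0$ and global generators $\lambda_\nu$ of $L^{N_0}\otimes\ical$. Near
$p$, write $F_ie_L^{N_0}=\sum_\nu c_{i\nu}\lambda_\nu$ with $c_{i\nu}$
holomorphic. The local section of $L^N$ corresponding to $U^ty$ is
$\sum\zeta_\nu\lambda_\nu$, where
\[
\zeta_\nu=(N/\pi)^{m/2}\sum_it^{-d_i}c_{i\nu}(z)\,(\sigma_i^0y)(z/t)\,
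e_L^{N-N_0}.
\]
For $\delta/2\le|z|\le\delta$, the pointwise norm of $\zeta_\nu$ is at most
$N^Ae^{A\sqrt N-cN}$. Let $\chi\in C_0^\infty(M_0)$ equal $1$ on
$|z|\le\delta/2$. H\"ormander's estimate for $L^{N-N_0}$, whose constant is
bounded for large $N$, gives $\zeta_\nu'$ with
$\dbar\zeta'_\nu=\dbar(\chi\zeta_\nu)$ and $\|\zeta_\nu'\|=O(e^{-cN})$. The
section
\[
s_y=\sum(\chi\zeta_\nu-\zeta_\nu')\lambda_\nu
\]
lies in $H^V_N$, since the $\lambda_\nu$ are sections of
$L^{N_0}\otimes\ical$. It satisfies both estimates.
\end{proof}

We now work with formal power series in a real variable $t$ with tame
coefficients. Let $U=\sum t^jU_j$ and $G=\sum t^jG_j$. The series
$X=PU^*GUP+(1-P)$ has constant term $1$, so it is invertible, and it commutes
with $P$. Define
\begin{equation}\label{formal}
\Lambda=PX^{-1}PU^*,\qquad\Pi=U\Lambda,\qquad b_j(u,v)=(\Pi_je_v)(u),
\end{equation}
where a subscript $j$ denotes the coefficient of $t^j$. The $b_j$ are entire in
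$(u,\bar v)$. Since $\Pi_0=P$, the function $b_0$ is the one defined in the
introduction. As $PU^*G\Pi=PU^*$, we have
\begin{equation}\label{identity}
G\Pi=1+(U^{-1})^*\,\Xi,\qquad\text{where }\ \Xi=U^*(G\Pi-1)\ \text{ and }\
P\,\Xi=0 .
\end{equation}

Fix $J$, and let $\kappa_v=\sum_{j<J}t^js_{y_j}\in H_N^V$ with
$y_j=\Lambda_je_v$. By Lemma \ref{peak}, $\kappa_v$ is exponentially small off
$M_0$, and
\begin{equation}\label{kappa}
\Big\|\wh\kappa_v-\sum_{j<J}t^j\Pi_je_v\Big\|_{(N)}=O(t^J).
\end{equation}
Let $s\in H_N^V$ with $\|s\|\le1$. Lemma \ref{inner} and \eqref{identity} give
\begin{align*}
\la s,\kappa_v\ra&=\sum_{j<J}t^j\la\wh s,(G\Pi)_je_v\ra+O(t^J)\\
&=\wh s(v)+\sum_{i+j<J}t^{i+j}\la U_i'\wh s,\Xi_je_v\ra+O(t^J)\\
&=\wh s(v)+\sum_{j<J}t^j\big\la(U^t)^{-1}\wh s,\Xi_je_v\big\ra+O(t^J).
\end{align*}
The last line uses the Taylor expansion of $(U^t)^{-1}$ on $\bcal_R$, for one
fixed large $R$. Each pairing in that line is zero. Indeed, the homogeneous
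components of $(U^t)^{-1}\wh s$ lie in $I$ by Lemma \ref{division}, and those
of $\Xi_je_v$ are orthogonal to $I$.

Thus $\kappa_v$ is within $O(t^J)$, in norm, of the section
$\sum\overline{\wh S_\nu(v)}S_\nu$ that represents the functional
$s\mapsto\wh s(v)$ on $H_N^V$. The scaled form of that section is
$B_N(\cdot,v)$. The theorem follows from \eqref{kappa}, the mean value
inequality and the Cauchy estimates. \qed

\section{Proof of Theorem \ref{main}: The scaled conditional expectation}

Theorem \ref{kernel} controls $\log B_N$ only away from $C$. We first factor
out the ideal, in order to obtain control near $C$ as well.

\subsection{Factoring the kernel}
By Lemma \ref{division},
\begin{equation}\label{factor}
B_N(u,v)=\sum_{i,j}a^N_{ij}(u,v)\,g_i^t(u)\overline{g_j^t(v)},\qquad
a_{ij}^N=\sum_\nu(\sigma_i^t\wh S_\nu)(u)\,\overline{(\sigma_j^t\wh S_\nu)(v)}.
\end{equation}
Give power series in $(u,\bar v)$ the weighted $\ell^1$ norm analogous to
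$\|\cdot\|_R$. The expansion of Theorem \ref{kernel} holds in this norm, by the
Cauchy estimates. Also
$a^N_{ij}=(\sigma_i^t\otimes\overline{\sigma_j^t})B_N$, and this operator has a
norm convergent Taylor series in the real variable $t$. Since $R$ is arbitrary,
$a_{ij}^N$ has a complete expansion in powers of $t$, locally uniformly with
all derivatives. Its leading term is
$(\sigma_i^0\otimes\overline{\sigma_j^0})b_0$. Consequently
\[
Q_N(u,[\xi]):=|\xi|^{-2}\sum a^N_{ij}(u,u)\,\xi_i\bar\xi_j
\sim\sum_{n\ge0}t^nQ^{(n)}
\]
in $C^\infty_{\rm loc}(\C^m\times\PP^{r-1})$, where
\begin{equation}\label{Q0}
Q^{(0)}=|\xi|^{-2}\sum_\nu\Big|\sum_j(\sigma_j^0f_\nu)(u)\,\xi_j\Big|^2 .
\end{equation}

Let $\mathcal X=\{(u,t)\in\C^{m+1}:|tu|<\delta\}$. Let
$Y\subset\mathcal X\times\PP^{r-1}$ be the closure of the graph of
$(u,t)\mapsto[g_1^t(u):\dots:g_r^t(u)]$. It is irreducible of dimension $m+1$.
Over $t\ne0$, the substitutions $z=tu$ and $\xi_i\mapsto t^{d_i}\xi_i$ identify
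$Y$ with the product of $\C^*$ and the blow-up of $M_0$ along $\ical$. So for
$t\neq0$ the fiber $Y_t$ is the closure of the graph of $[g^t]$, with
multiplicity one. The fiber $Y_0$ may have further components, lying over $C$.

\begin{lem}\label{positive}
The function $Q^{(0)}$ is strictly positive on all of $Y_0$.
\end{lem}

\begin{proof}
Lemma \ref{division} with $f=g_i^t$ gives
$g_i^t=\sum_j(\sigma_j^tg_i^t)g_j^t$, and the coefficients are holomorphic in
$(u,t)$ near $t=0$. The equation $\xi_i=\sum_j(\sigma_j^tg_i^t)(u)\xi_j$
therefore holds on the graph near $t=0$, and hence on its closure. In
particular,
\[
\xi_i=\sum_j(\sigma_j^0g_i)(u)\,\xi_j\qquad\text{on }Y_0 .
\]
If \eqref{Q0} vanished at a point of $Y_0$, then
$\sum_j(\sigma_j^0f)(u)\xi_j=0$ there for all $f\in I$. Taking
$f=g_1,\dots,g_r$ would give $\xi=0$, which is impossible.
\end{proof}

For $u\notin C$ we have $b_0(u,u)=Q^{(0)}(u,[g(u)])\,|g(u)|^2$. So the lemma
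also shows that $\psi_\infty=\log|g|^2+O(1)$ locally.

\subsection{Existence of the expansion}
Fix $\phi$. By Lemma \ref{positive} and compactness, the part of $Y$ over
$\operatorname{supp}\phi\times\{|t|\le t_0\}$ lies in $\{Q^{(0)}>c\}$ for some
$t_0,c>0$. On compact subsets of $\{Q^{(0)}>0\}$, the forms
\[
\theta_N=dd^c\log|\xi|^2+dd^c\log Q_N
\]
are smooth for large $N$, and have an expansion
$\theta_N^k\sim\sum t^n\Theta_n$ in $C^\infty$. Here
$\Theta_0=\theta_\infty^k$, where $\theta_\infty$ is formed with $Q^{(0)}$ in
place of $Q_N$. By \eqref{factor}, $\theta_N=dd^c\psi_N$ on the graph of
$[g^t]$. Since the fibers have bounded volume over $\operatorname{supp}\phi$,
\begin{equation}\label{fiber}
\big((dd^c\psi_N)^k_{ac},\phi\big)=\int_{Y_t}\theta_N^k\wedge\phi
=\sum_{n<J}t^n\int_{Y_t}\Theta_n\wedge\phi+O(t^J).
\end{equation}
After multiplication by a cutoff function of $t$, each $\Theta_n\wedge\phi$ is
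a fixed smooth form with compact support on $Y$. So \eqref{barlet} applies to
each term.

Now let $W$ be a codimension $k$ component of $V$, and let $\mathcal W$ be the
closure in $\mathcal X$ of $\{t\ne0,\ tu\in W\}$. It is analytic of pure
dimension $m-k+1$, and its fibers for $t\neq0$ are the $W_t$. So \eqref{barlet}
also applies to $([W_t],\phi)$. Together with Lemma \ref{expected}, this gives
\eqref{expansion}, with
\begin{equation}\label{limit}
(T,\phi)=\int_{Y_0}\theta_\infty^k\wedge\phi
+\sum_We_W(\ical)\int_{\mathcal W_0}\phi .
\end{equation}

The integer $q$ can be chosen independently of $\phi$. Indeed, for $\lambda>0$
the maps
\[
(u,t,[\xi_i])\mapsto(u/\lambda,\ \lambda t,\ [\lambda^{-d_i}\xi_i])
\]
preserve $Y$, and likewise $\mathcal W$. If the cutoff in $t$ is narrow enough,
one of them carries the support of a given form into the fixed compact set
$\{|u|\le1,\ |t|\le\delta/2\}$. Each coefficient in \eqref{expansion} is,
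inductively, a pointwise limit of currents. It is therefore a current, by the
Banach--Steinhaus theorem.

Formula \eqref{limit} involves only the germ of $V$ in the coordinates $z$. If
$z'$ are other coordinates with the same differential at $p$, then
$\tau_N'\circ\tau_N^{-1}$ tends to the identity in $C^\infty_{\rm loc}$, so
they give the same $T$. This proves (iii).

\subsection{Identification of the limit}\label{identify}
The current $T$ is closed and positive, being a limit of such currents. Off $C$
we have $\psi_N\to\psi_\infty$ in $C^\infty_{\rm loc}$, so
$T=(dd^c\psi_\infty)^k$ there. On $\C^m\smallsetminus C'$ the set $C$ has
codimension at least $k$. The Skoda--El Mir theorem and the support theorem
\cite[III.2]{De} then give
\[
T=(dd^c\psi_\infty)^k_{ac}+\sum_Wn_W[W]\qquad\text{on }\C^m\smallsetminus C',
\]
where $W$ now runs over the codimension $k$ components of $C$, and $n_W\ge0$.

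We claim that $n_W=e_W(I)$. Near a general point of $W$, choose coordinates
$(x,y)\in\C^k\times\C^{m-k}$ in which $C$ is the set $\{x=0\}$. We work in a
small product of balls. As $g^t\to g$, the sets $V_t$ lie in any given
neighborhood of $\{x=0\}$ for large $N$. Their slices $y={\rm const}$ are then
compact analytic subsets of a ball, hence finite. So $V_t$ has codimension at
least $k$ here, and \eqref{king} applies to both $\psi_N$ and $\psi_\infty$.

Take $\phi=\chi(x)\beta(y)$, where $\chi$ is a cutoff function equal to $1$
near $0$, and $\beta$ is a compactly supported form of top degree in $y$ with
integral $1$. Then $dd^c\phi=dd^c\chi\wedge\beta$ is supported away from $C$.
By Lemma \ref{expected} and \eqref{king},
\begin{align*}
(\wh K_k^N,\phi)&=\int\psi_N(dd^c\psi_N)^{k-1}\wedge dd^c\phi\\
&\longrightarrow\int\psi_\infty(dd^c\psi_\infty)^{k-1}\wedge dd^c\phi
=\big(K^\infty_k(u|C),\phi\big).
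\end{align*}
Since $([W],\phi)=1$, the claim follows.

Thus $T=K_k^\infty(u|C)$ off $C'$. The current \eqref{model} has no mass on
$C'$, so $T^{\rm exc}={\bf1}_{C'}T$, which is closed and positive. This proves
(ii). Finally $\dim C=\dim_pV$, so $C'$ is empty when $k\le\codim_pV$. This
proves (i). \qed

\section{Proof of Theorem \ref{cone}: The conical case}

Here we may take $F_i=g_i$. Then $U^t=1$, and $\sigma_i^t$ is independent of
$t$. Over any compact subset of $\C^m$, the fibers $Y_t$ and $W_t$ are also
independent of small $t$, and $Y_0$ is the blow-up of $\C^m$ along $I$. Hence
\eqref{fiber} is already an expansion in powers of $t$, and \eqref{limit}
reduces to \eqref{model}.

In K-coordinates we have $w_1=0$ and $w_2=-\varphi_4+\Delta\varphi_4$, where
$\Delta=\sum\partial^2/\partial u_j\partial\bar u_j$. By \eqref{formal},
$\Pi_1=0$ and $\Pi_2=-PG_2P$. It follows that $Q^{(1)}=0$ and
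\[
\theta_N^k=\theta_\infty^k+kt^2\,dd^c\eta\wedge\theta_\infty^{k-1}+O(t^3),
\qquad\eta=Q^{(2)}/Q^{(0)}.
\]
On the graph, $\eta=b_2(u,u)/b_0(u,u)$. By Stokes' theorem on $Y_0$, the
coefficient of $N^{-1}$ in \eqref{expansion} is
\begin{equation}\label{second}
k\int_{\C^m\smallsetminus C}\eta\,(dd^c\psi_\infty)^{k-1}\wedge dd^c\phi ,
\end{equation}
and adding a constant to $\eta$ does not change it.

The Gaussian integral formula for a Toeplitz operator gives
\[
(G_2e_v)(u)=e^{u\cdot\bar v}\,(e^\Delta w_2)(u,\bar v)
=e^{u\cdot\bar v}\big(-\varphi_4(u,\bar v)+\tfrac12\Delta^2\varphi_4\big),
\]
which recovers the unconditioned coefficient of Lu and Shiffman \cite{LS}. The
operator $G_2$ preserves degrees. If $\ical_p=\mathfrak m_p^d$, then $P$ simply
discards the degrees below $d$. Therefore $b_0(u,u)=\exp_d(|u|^2)$ and
\[
b_2(u,u)=\varphi_4(u)\exp_{d-2}(|u|^2)
-\tfrac12(\Delta^2\varphi_4)\exp_d(|u|^2).
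\]
Substituting into \eqref{second} gives the stated formula.

As $|u|\to\infty$, the current \eqref{second} differs by exponentially small
terms from $k\,dd^c\varphi_4\wedge(dd^c|u|^2)^{k-1}$. The trace of this form is
a positive multiple of $\Delta\varphi_4=-\operatorname{Ric}_p(u,\bar u)$. So
the current is nonzero if $\operatorname{Ric}_p\neq0$. \qed

\section{Comparison of a subscheme with its tangent cone}\label{examples}

In these examples $M=\C\PP^m$ with the Fubini--Study metric, and $p$ is the
origin of an affine chart. We use the same letters for scaled and unscaled
coordinates. The function $\chi\ge0$ is a cutoff equal to $1$ near $0$, and
$\beta(y)\ge0$ is a nonzero area form with compact support in $\C^*$.

If $V$ is a hypersurface, we can take $r=1$, and \eqref{factor} gives
\begin{equation}\label{hyper}
\wh K^N_1-K_1^\infty(u|C)\sim[V_t]-[C]+\sum_{n\ge1}t^n\,\Theta_n
\end{equation}
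with smooth forms $\Theta_n$ on $\C^m$.

\subsection{Slow convergence}
Let $V=\{x^a=y^{a+1}\}$ with $a\ge3$, so that $V_t=\{x^a=ty^{a+1}\}$. For
$\phi=|x|^2\chi(x)\beta(y)$ and small $t$,
\[
([C],\phi)=0,\qquad([V_t],\phi)=a\,t^{2/a}\int|y|^{2+2/a}\beta .
\]
By \eqref{hyper}, the error in the scaling limit is $cN^{-1/a}+O(N^{-1/2})$
with $c>0$. Thus the remainder estimate of \cite{SZZ} fails at singular points,
and no power of $N$ bounds the error for all $V$, even among plane curves.

\subsection{Logarithms}
Let $V=\{x_1x_2=y^3\}$ and
$\phi=|x_2|^2\chi(x_1)\chi(x_2)\,i\,dx_1\wedge d\bar x_1\wedge\beta(y)$. On
$V_t$ we have $x_2=ty^3/x_1$. Integrating first in $x_1$, we find
\[
([V_t],\phi)=2\pi\,\frac{\log N}N\int|y|^6\beta+O(N^{-1}).
\]
The remaining terms of \eqref{hyper} contain no logarithm, so they cannot
cancel this one.

\subsection{A jump in the point mass}\label{jump}
Let $V$ be supported at $p$, with $\ical_p=(x^2,\ xy+y^3)$. This is a complete
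intersection of colength $6$, so $e(\ical_p)=6$. It contains
$y^5=yx^2-(x-y^2)(xy+y^3)$. Hence $I\supset(x^2,xy,y^5)$, and equality holds
because both ideals have colength $6$. The ideal $I$ is integral over the
complete intersection $(x^2+y^5,\ xy)$, so $e(I)=7$. By Corollary \ref{absorb},
on average one further zero lies at distance $o(N^{-1/2})$ from $p$.

\subsection{The excess term}
Multiply the ideal sheaf of \S\ref{jump} by that of the line $\{x=0\}$, and
take $k=2$. The new initial ideal is $xI$, and neither the new subspace nor its
tangent cone has an irreducible component of codimension $2$. By Theorem
\ref{kernel} and the Cauchy estimates, $\psi'_N=\psi_N-\log|x|^2$ converges
smoothly on $\C^2\smallsetminus\{0\}$ to $\psi'_\infty=\psi_\infty-\log|x|^2$.
So $T^{\rm exc}$ is supported at $0$. The functions $\psi_N'$ and
$\psi'_\infty$ have the singularities of the two ideals in \S\ref{jump}, and
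\eqref{king} gives
\[
dd^c(\psi'_N\,dd^c\psi'_N)=\wh K_2^N+6\delta_0,\qquad
dd^c(\psi'_\infty\,dd^c\psi'_\infty)=K_2^\infty(u|C)+7\delta_0 .
\]
Testing against a cutoff function, as in \S\ref{identify}, we obtain
$T^{\rm exc}=\delta_0$.

The subspace defined by $xI$ has the same tangent cone, and for it
$T^{\rm exc}=0$ by Theorem \ref{cone}. Hence the restriction on $k$ in Theorem
\ref{main}(i) cannot be removed.

\end{document}
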